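\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fe{\mathfrak e}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fu{\mathfrak u}
\def\fv{\mathfrak v}
\def\he{{\mathfrak h}_{\bar 0}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\D{{\cal D}}
\def\W{{\cal W}}
\def\half{\frac{1}{2}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newenvironment{pf}{\noindent{\bf Proof:}}{$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\large\bf Kac determinants and irreducible Verma modules for finite dimensional
Lie algebras and Lie superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

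\begin{abstract}
We compute the Kac determinant, numerical factor included, for every finite dimensional
complex Lie algebra with a triangular decomposition whose Gram matrices are square.
No invariant form or Casimir operator is required. The formula extends to Lie superalgebras,
provided that none of its factors is identically zero. A necessary and sufficient condition
for the irreducibility of Verma modules is obtained without that proviso.
The proof reduces to rank one and then removes the radical by contractions.
Special cases are the centrally extended conformal Galilei algebras in every spatial
dimension and the Poisson superalgebras $po(0|2n+1)$.
\end{abstract}

\section{Introduction}

The conformal Galilei algebras \cite{NOR} are non-semisimple Lie algebras labelled by a spatial
dimension $d$ and a spin $\ell$. They have Verma modules, whose reducibility is detected by the
Kac (or Shapovalov) determinant. For $d=1$ and $\ell=\half,\frac32,\ldots,$ Aizawa, Isaac and
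Kimura \cite{AIK} listed the irreducible highest weight modules with nonzero central charge.
They also obtained the Kac determinant up to an undetermined constant, which settled a conjecture of
\cite{DDM}. L\"u, Mazorchuk and Zhao \cite{LMZ} then realised these modules as tensor products of an
oscillator module and an $sl(2)$ module. Singular vectors were constructed for $d=2$ in
\cite{AKS}, and for $d=1$ and integer $\ell$ in \cite{KS}.

Determinant formulas are known for several other classes of finite dimensional algebras. These include
semisimple Lie algebras \cite{Shap,Jan}, contragredient superalgebras \cite{KK,Kac86},
queer superalgebras \cite{GoQ}, truncated current algebras \cite{Wil} and the Poisson superalgebras
$po(0|2n)$ \cite{GL,GS}. The case of $po(0|2n+1)$ appears among the open problems of \cite{GL}, and a
conjectural answer is offered in \cite{LL}. Each of the known computations uses a feature of the class at
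hand, such as a Casimir operator or a triangular Gram matrix. For a general algebra, as far as we know,
only the leading term of the determinant has been computed; see \cite{GS} and \cite[\S 4]{Go26}.

The goal of this work is to show that one formula covers all finite dimensional algebras. For a Lie
algebra it reads
\[
 \D_\eta(\lambda)=\prod_{\alpha>0}\prod_{k\geq1}
 \Bigl(k^{\dim\g_\alpha}\,\Delta_\alpha\bigl(\lambda+\rho-\tfrac k2\alpha\bigr)\Bigr)^{p(\eta-k\alpha)} .
\]
Here $\Delta_\alpha(\lambda)$ is the determinant of the pairing $\lambda([x,y])$ between the root spaces
$\g_\alpha$ and $\g_{-\alpha}$, $\rho$ is half the sum of the positive roots with multiplicities, and
$p$ is the partition function. We assume only that $\dim\g_\alpha=\dim\g_{-\alpha}$, which is what makes
the Gram matrices square. Theorem \ref{thm-main} gives this formula together with its version for
superalgebras, where the Cartan subalgebra may have an odd part. From the proof we obtain all irreducible
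Verma modules. The determinant of \cite{AIK} is recovered with its constant, and is extended to every $d$ and to the
exotic central extension.

Our tools are adapted from earlier work. The reduction to rank one uses finite dimensional analogues of
Wakimoto modules \cite{FF}. Passing from a Verma module to its dual through such modules is an idea found in
\cite{Fre} and, for semisimple Lie algebras, in \cite{AL}. Induction through Abelian and Heisenberg ideals
comes from the orbit method \cite{Dix}, and the splitting off of an oscillator module is the device used in \cite{LMZ}.
We combine these with a contraction of the bracket which leaves the determinant unchanged.

The next section contains definitions and elementary facts. The reduction to rank one is carried out in
\S\ref{Sec:Red}, and algebras of rank one are treated in \S\ref{Sec:One}. The formula, the irreducibility
criterion and the examples are in \S\ref{Sec:KD}.

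\section{Triangular decompositions, conventions and preliminaries}

Let $\g$ be a finite dimensional complex Lie superalgebra, possibly with no odd part. The usual sign rule
is in force, and all subspaces and modules are graded by parity. Suppose that
$\g=\bigoplus_{\alpha\in Q}\g_\alpha$ is graded by a lattice $Q$. We write $\g_{\alpha,i}$ for the part of
$\g_\alpha$ of parity $i=0,1$, and put $\h=\g_0=\he\oplus\h_{\bar1}$. The nonzero $\alpha$ with
$\g_\alpha\neq0$ are the {\em roots}. Let $\Lambda$ be the space of linear forms on $\he$ which vanish on
$[\he,\he]$. They are extended by zero to $\h_{\bar1}$ and to the root spaces. We assume the following.
\begin{itemize}
\item[(T1)] There is an additive map $Q\to\Lambda$, suppressed in the notation, such that $\ad h-\alpha(h)$ is
nilpotent on $\g_\alpha$ for all $\alpha\in Q$ and $h\in\he$.
\item[(T2)] An additive map $\hgt:Q\to\Z$, the {\em height}, is given which vanishes on no root.
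\item[(T3)] $\dim\g_{\alpha,i}=\dim\g_{-\alpha,i}$ for all $\alpha$ and $i$.
\end{itemize}
The sign of the height gives $\g=\n^-\oplus\h\oplus\n^+$. Conditions (T1) and (T2) can be met for every $\g$,
by taking the generalised weight spaces of a Cartan subalgebra of the even part \cite{PS}. Condition (T3) makes
the Gram matrices square. We write $\gamma\leq\eta$ if $\eta-\gamma$ is a sum of positive roots, where repetitions and the
empty sum are allowed. For an $\h$-stable subspace $E$, let $\str_E(h)$ be the supertrace of $\ad h$ on $E$, and put
\[
 \rho=\half\str_{\n^+}=\half\sum_{\alpha>0}(\dim\g_{\alpha,0}-\dim\g_{\alpha,1})\,\alpha .
\]

We shall use four known facts about finite dimensional algebras.
\begin{itemize}
\item[(F1)] A set of nilpotent operators of definite parity on a finite dimensional space, closed under
the supercommutator, generates a nilpotent associative algebra \cite[Ch.~II]{Jac}.
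\item[(F2)] A Lie superalgebra with solvable even part is solvable \cite{Kac77}.
\item[(F3)] A $\Z$-graded Lie algebra has a graded Levi subalgebra \cite{Mos}.
\item[(F4)] In Kac's list of simple Lie algebras and superalgebras \cite{Kac77}, only $sl(2)$ and $osp(1|2)$
have all their roots, relative to a Cartan subalgebra of the even part, on one line. Their finite dimensional modules are
completely reducible \cite{Sch}, so their central extensions split.
\end{itemize}

\subsection{Verma modules and Gram matrices}

Choose a basis $x_1,\ldots,x_R$ of $\n^+$ made of homogeneous root vectors. Choose a basis $y_1,\ldots,y_R$ of $\n^-$
such that $y_a$ has the parity of $x_a$ and the opposite root. The monomials
\[
 X_{\bf k}=x_R^{k_R}\cdots x_1^{k_1},\qquad Y_{\bf k}=y_1^{k_1}\cdots y_R^{k_R}
 \qquad(k_a\leq1\mbox{ if $x_a$ is odd})
\]
are bases of $U(\n^\pm)$. Let $p(\eta)$ be the number of $\bf k$ for which $Y_{\bf k}$ has degree $-\eta$.

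A nonzero finite dimensional $\h$-module $F$ {\em has weight} $\lambda\in\Lambda$ if $h-\lambda(h)$ is nilpotent on $F$
for all $h\in\he$. Every irreducible finite dimensional $\h$-module has a weight. The module
$F_\lambda=U(\h)\otimes_{U(\he)}\C_\lambda$ has weight $\lambda$ and dimension
\[
 f=2^{\dim\h_{\bar1}} .
\]
The Verma module is $V(F)=U(\g)\otimes_{U(\h\oplus\n^+)}F$, graded so that $F$ has degree $0$. Its {\em Gram matrix}
at $\eta$ has $p(\eta)\times p(\eta)$ blocks, namely the operators $X_{\bf k}Y_{{\bf k}'}:F\to F$ with
$X_{\bf k}$, $Y_{{\bf k}'}$ of degrees $\eta$, $-\eta$. We denote its determinant by $\D_\eta(F)$. The {\em Kac determinant} is the
polynomial $\D_\eta(\lambda)=\D_\eta(F_\lambda)$, and we also put
\[
 K_\eta(\lambda)=|\D_\eta(\lambda)|^{1/f}.
\]
When $\h$ is even, $f=1$ and $\D_\eta$ is the usual determinant. For queer superalgebras it is the determinant of \cite{GoQ}.

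The kernels of the Gram matrices form a proper submodule of $V(F)$. If they all vanish, then every nonzero vector is
carried to a nonzero vector of $F$ by some $X_{\bf k}$, as one sees from a component of least height. Thus, for irreducible
$F$, the module $V(F)$ is irreducible if and only if no $\D_\eta(F)$ vanishes.

For $\alpha>0$ define
\[
 \Delta^i_\alpha(\lambda)=\det\bigl(\lambda([x_a,y_b])\bigr)_{x_a,x_b\in\g_{\alpha,i}},
\]
an empty determinant being $1$. Our aim is to compare $\D_\eta$ with the finite product
\begin{equation}
 \Pi_\eta(\lambda)=\prod_{\alpha>0}\prod_{k\geq1}
 \Bigl(k^{\dim\g_{\alpha,0}}\,\Delta^0_\alpha\bigl(\lambda+\rho-\tfrac k2\alpha\bigr)\,
 \Delta^1_\alpha\bigl(\lambda+\rho-\tfrac k2\alpha\bigr)^{(-1)^{k-1}}\Bigr)^{p(\eta-k\alpha)} .
 \label{Pi}
\end{equation}
Only roots $\alpha\leq\eta$ contribute to it.

\subsection{Elementary properties}

The total number of occurrences of a given basis vector of $\g_{\alpha,i}$ in the monomials of degree $\eta$ is
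\[
 N^i_\alpha(\eta)=\sum_{k\geq1}(-1)^{i(k-1)}p(\eta-k\alpha).
\]
In particular, if $\g_{\alpha,i}\neq0$ then $N^i_\alpha(\eta)\geq0$ and $N^i_\alpha(\alpha)=1$.

\begin{lemma}\label{lem-basic}
(a) If $F$ has weight $\lambda$, then $|\D_\eta(F)|=K_\eta(\lambda)^{\dim F}$.

(b) A change of basis with determinant $c$ in $\g_{\alpha,i}$ or in $\g_{-\alpha,i}$ multiplies both $K_\eta$ and
$|\Pi_\eta|$ by $|c|^{N^i_\alpha(\eta)}$. Reordering the bases changes neither.

(c) For a fixed graded space with a basis, $\D_\eta(\lambda)$ is a polynomial in $\lambda$ and the structure constants.
\end{lemma}
\begin{pf}
(a) Each block is the action of an element of $U(\h)$ which does not depend on $F$. Hence $\D_\eta(F)$ is multiplicative in exact
sequences and is unaffected by a change of parity. Consider $F\otimes F_0\cong U(\h)\otimes_{U(\he)}F$. By (F1) the
composition factors of $F_0$ are trivial, so this module is filtered by $f$ copies of $F$, up to parity. By Lie's theorem it is also
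filtered by $\dim F$ copies of $F_\lambda$. Therefore $\D_\eta(F)^f=\D_\eta(\lambda)^{\dim F}$.

(b) The change of monomial basis is block triangular with respect to length, so its determinant may be computed in the
supersymmetric algebra. There a reordering gives only signs. For a linear substitution the determinant is a character of
$GL(\g_{\pm\alpha,i})$, and diagonal matrices show that it equals $c^{N^i_\alpha(\eta)}$. The claim for $\Pi_\eta$ is read off
from (\ref{Pi}).

(c) The entries are computed by a fixed sequence of commutations.
\end{pf}

Removing the shifts from (\ref{Pi}) gives the homogeneous polynomial
\[
 T_\eta(\lambda)=\prod_{\bf k}k_1!\cdots k_R!\;\prod_{\alpha>0,\;i}\Delta^i_\alpha(\lambda)^{N^i_\alpha(\eta)},
\]
where $\bf k$ runs over the monomials of degree $\eta$. Indeed, for even $x_a\in\g_\alpha$ exactly $p(\eta-k\alpha)$ of these
have $k_a\geq k$. Put $r_\eta=\sum_{\bf k}(k_1+\cdots+k_R)$. Part (b) of the next lemma is the familiar leading term, cf.\ \cite{Shap,GS}.

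\begin{lemma}\label{lem-top}
(a) If all brackets in $\g$ are multiples of a central element $z\in\he$, then $\D_\eta(\lambda)=T_\eta(\lambda)^f$.

(b) In general, $t^{-fr_\eta}\D_\eta(t\lambda)\to T_\eta(\lambda)^f$ as $t\to\infty$.
\end{lemma}
\begin{pf}
(a) The algebras $\n^\pm$ are Abelian, and $x_a$ acts on $V(F_\lambda)$ as
$\sum_b\lambda([x_a,y_b])\,\partial/\partial y_b$. If $\lambda([x_a,y_b])=\delta_{ab}$, the Gram matrix is diagonal with
scalar blocks $k_1!\cdots k_R!$. The general case follows by a linear substitution, as in Lemma \ref{lem-basic}(b).

(b) On $\g\oplus\C z$, with $z$ central, take the bracket $[x,y]_u=u[x,y]+\lambda([x,y])z$. Take the weight equal to $1$ on $z$ and to
$0$ on $\g$. For $u\neq0$ the map $x\mapsto ux-u^{-1}\lambda(x)z$, $z\mapsto z$ is an isomorphism onto the direct sum of $\g$ and $\C z$.
It carries our weight to one which equals $u^{-2}\lambda$ on $\g$. The determinant for $[\ ,\ ]_u$ is therefore
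$u^{2fr_\eta}\D_\eta(u^{-2}\lambda)$. Now let $u\to0$ and use (a) and Lemma \ref{lem-basic}(c).
\end{pf}

\section{Reduction to rank one}\label{Sec:Red}

We compute the determinant in three steps.
\begin{enumerate}
\item Express $K_\eta$ through the determinants of subalgebras whose roots lie on one line.
\item Compute the latter by induction on the dimension, ending with $sl(2)$ and $osp(1|2)$.
\item Fix the constant by means of the leading term.
\end{enumerate}

\subsection{Fock modules}

Let $\theta:Q\to{\mathbb R}$ be additive. Let $\fu,\fl,\bar\fu$ be the sums of the $\g_\alpha$ with $\theta(\alpha)$ positive, zero and
negative respectively. The graded dual $A_\fu$ of $U(\fu)$ is an algebra under the transpose of the coproduct, and symmetrisation
identifies it with the polynomial superalgebra $S(\fu^*)$. Let $\W_\fu$ be the $Q$-graded Weyl superalgebra generated by the multiplications and
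derivations of $A_\fu$.

For an $\fl$-module $B$, on which $\bar\fu$ acts by zero, consider the coinduced module
\[
 {\rm Hom}_{U(\fl\oplus\bar\fu)}(U(\g),B)={\rm Hom}(U(\fu),B)\supset A_\fu\otimes B .
\]
For $B=\C$, an element $x\in\g$ acts on $A_\fu$ by a derivation $\xi_x$. In general the action obeys the Leibniz rule for
multiplication by $A_\fu$. Moreover $x(1\otimes v)$ is the function $u\mapsto\pm\pi(\ad(u)x)\,v$ on $U(\fu)$, where $\pi:\g\to\fl$ is the
projection. Hence $A_\fu\otimes B$ is a submodule, on which $x$ acts by an element
\[
 \phi_\fu(x)\in\xi_x\otimes1+A_\fu\otimes\fl\ \subset\ \W_\fu\otimes U(\fl)
\]
independent of $B$. The module $A_\fu\otimes U(\fl)$ is faithful for $\W_\fu\otimes U(\fl)$, so $\phi_\fu$ extends to a graded
homomorphism from $U(\g)$. For $x\in\fu$ we have $\phi_\fu(x)=\xi_x\otimes1$. For $x\in\fl$ we have
$\phi_\fu(x)=\xi_x\otimes1+1\otimes x$, and $\xi_x$ is the coadjoint action on $S(\fu^*)$.

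Let $\Phi_\fu$ be the quotient of $\W_\fu$ by the left ideal generated by all elements of positive height. In each pair formed by a
coordinate and its partial derivative, one member has positive height and the other has negative height. Thus $\Phi_\fu$ is the Fock module
generated freely by the latter members from a vacuum $\bf1$, which the former annihilate. Through $\phi_\fu$ we obtain a functor
\[
 W_\fu(B)=\Phi_\fu\otimes B
\]
from $\fl$-modules to $\g$-modules. A coordinate $\zeta$ has positive height when it is dual to a vector of $\fu\cap\n^-$. In that case
$\zeta\partial_\zeta{\bf1}$ equals $-{\bf1}$ for even $\zeta$ and $\bf1$ for odd $\zeta$. It follows that
\begin{equation}
 \xi_h{\bf1}=\str_{\fu\cap\n^-}(h)\,{\bf1},\qquad h\in\h. \label{vac}
\end{equation}

\begin{lemma}\label{lem-ends}
Let $F$ be a finite dimensional $\h$-module and put $V^\vee(F)=W_{\n^+}(F)$.

(a) The homomorphism $V(F)\to V^\vee(F)$ which is the identity on $F$ is given by the Gram matrices, up to the signs of the rows.

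(b) The map $Y\otimes v\mapsto\xi_Y{\bf1}\otimes v$ is an isomorphism $V(F)\to W_{\n^-}(F\otimes\C_{2\rho})$.
\end{lemma}
\begin{pf}
(a) Here $\Phi_{\n^+}=A_{\n^+}$. The image of $w$ is the function whose value at $X\in U(\n^+)$ is, up to the Koszul sign, the
component of $Xw$ in $F$.

(b) By (\ref{vac}) and (T3) the degree $0$ part of the target is $F$, so the map is a homomorphism. The space $\Phi_{\n^-}$ consists of the polynomials in
the partial derivatives. The operator $\xi_{y_a}$ is $\pm\partial_a$ plus a derivation whose coefficients vanish at the origin. The second
summand does not raise the polynomial degree in $\Phi_{\n^-}$. So $Y\mapsto\xi_Y{\bf1}$ is bijective by the PBW theorem.
\end{pf}

\subsection{Factorisation of the determinant}

Choose an additive $\sigma:Q\to{\mathbb R}$ such that non-proportional roots have different slopes $\sigma(\alpha)/\hgt\alpha$. Let
$s_1<\cdots<s_r$ be the slopes, and let $\fm_j^\pm\subset\n^\pm$ be the sum of the root spaces of slope $s_j$. The subalgebra
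$\fl_j=\fm_j^-\oplus\h\oplus\fm_j^+$ is graded by a lattice of rank one. Its determinants are marked by the superscript $(j)$. Put
\[
 \rho_j=\half\str_{\fm_j^+},\qquad \chi_j=2(\rho_1+\cdots+\rho_{j-1}).
\]
Let $q_j(\eta)$ be the number of monomials of degree $-\eta$ which contain no vector of $\fm_j^-$.

\begin{lemma}\label{lem-fact}
There are constants $c_\eta>0$ such that, for all $\lambda\in\Lambda$,
\begin{equation}
 K_\eta(\lambda)=c_\eta\prod_{j=1}^r\prod_\gamma K^{(j)}_\gamma(\lambda+\chi_j)^{q_j(\eta-\gamma)} . \label{fact}
\end{equation}
Furthermore, for every positive root $\alpha$ of $\fl_j$ and every $\nu\in\Lambda$,
\begin{equation}
 \Delta^i_\alpha(\nu+\chi_j+\rho_j)=\Delta^i_\alpha(\nu+\rho). \label{shift}
\end{equation}
\end{lemma}
\begin{pf}
Take $\theta=\sigma-s\hgt$. When $s$ is not a slope we have $\fl=\h$, and $\fu$ is one of
\[
 \fu_j=\fm_1^-\oplus\cdots\oplus\fm_j^-\oplus\fm_{j+1}^+\oplus\cdots\oplus\fm_r^+,\qquad 0\leq j\leq r .
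\]
When $s=s_j$ we have $\fl=\fl_j$, and $\fu$ is $\fv_j=\fu_{j-1}\cap\fu_j$. Thus $\fu_{j-1}=\fm_j^+\oplus\fv_j$ and
$\fu_j=\fm_j^-\oplus\fv_j$.

Write either decomposition as $\fu=\fm\oplus\fv$. Multiplication $U(\fm)\otimes U(\fv)\to U(\fu)$ is an isomorphism of graded coalgebras.
It gives $A_\fu\cong A_\fv\otimes A_\fm$ as graded algebras, and hence $\W_\fu\cong\W_\fv\otimes\W_\fm$ and
$\Phi_\fu\cong\Phi_\fv\otimes\Phi_\fm$. Coinduction in stages, applied to the $\h$-module $U(\h)$, shows that
$\phi_\fu=(1\otimes\phi_\fm)\phi_\fv$, where $\phi_\fm$ is formed for the algebra $\fl_j$. Therefore $W_\fu\cong W_\fv\circ W_\fm$.

Put $F^j=F_\lambda\otimes\C_{\chi_j}$ and $W_j=W_{\fu_j}(F^{j+1})$. By (\ref{vac}) each $W_j$ has $F_\lambda$ in degree $0$.
Lemma \ref{lem-ends}, for $\g$ and for $\fl_j$, gives
\begin{gather*}
 W_r\cong V(F_\lambda),\qquad W_0=V^\vee(F_\lambda),\\
 W_j\cong W_{\fv_j}\bigl(V_{\fl_j}(F^j)\bigr),\qquad W_{j-1}\cong W_{\fv_j}\bigl(V^\vee_{\fl_j}(F^j)\bigr).
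\end{gather*}
Each of these isomorphisms is a linear map independent of $\lambda$, tensored with the identity of the space $F_\lambda$.
Applying $W_{\fv_j}$ to the map of Lemma \ref{lem-ends}(a) for $\fl_j$, we get homomorphisms
\[
 W_r\to W_{r-1}\to\cdots\to W_0 .
\]
Their composite is the identity in degree $0$, so it is the map of Lemma \ref{lem-ends}(a) for $\g$. By (T3) the part of
$\Phi_{\fv_j}$ of degree $-\eta$ has dimension $q_j(\eta)$. Taking determinants and using Lemma \ref{lem-basic}(a) gives (\ref{fact}).

Finally, $\rho-\chi_j-\rho_j=\half\str_{\fv_j}$. Since $\fv_j$ is an $\fl_j$-module, this form vanishes on $[\g_\alpha,\g_{-\alpha}]$.
This gives (\ref{shift}).
\end{pf}

\section{Algebras of rank one}\label{Sec:One}

In this section $Q=\Z$. Let $\epsilon\in\Lambda$ be the image of $1$, which may be zero. All the shifts in (\ref{Pi}) are multiples of
$\epsilon$, so we work on a {\em line} $\lambda+s\epsilon$, $s\in\C$. The {\em level} of a vector in a Verma module is minus its degree.

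We shall pass to quotients in which (T3) can fail in degrees that play no role. We therefore fix a set $S$ of positive integers and require
(T3) only for the degrees in $S$. The set $S$ is assumed to be {\em closed}: if $n_1+\cdots+n_l\in S$, with $n_a>0$ and
$\g_{n_a}\oplus\g_{-n_a}\neq0$ for all $a$, then every nonempty subsum lies in $S$. For $m\in S$ the quantities $K_m$ and $\Pi_m$ then involve only the
$x_a,y_a$ of degrees in $\pm S$, and Lemma \ref{lem-basic} applies to them. A closed set remains closed for every graded subquotient of $\g$.
The main example is the set of all positive integers.

\subsection{Quotients, oscillators and simple algebras}

\begin{lemma}\label{lem-quot}
Let $\fk$ be a graded ideal with $\lambda(\fk)=\epsilon(\fk)=0$ and $\fk_{\pm n}=0$ for $n\in S$. Then for $m\in S$ the functions $K_m$,
$\Delta^i_m$ and $\Pi_m$ on the line are the same for $\g$ and for $\g/\fk$.
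\end{lemma}
\begin{pf}
For $\Delta^i_m$ this is clear. For $K_m$, apply Lemma \ref{lem-basic}(a) to a module over $\h/\fk_0$. For $\Pi_m$ we note that $\rho$
changes by $\half\str_{\fk^+}$, where $\fk^+=\fk\cap\n^+$. So we must show that $\str_{\fk^+}([x,y])=0$ for $x\in\g_{n,i}$,
$y\in\g_{-n,i}$ and $n\in S$.

This is clear if $\epsilon([x,y])=0$. Otherwise $\ad[x,y]$ is invertible in nonzero degrees, so the subalgebra generated by $x$ and $y$ is
perfect. By (F2) and (F3) its even part contains a nonzero graded semisimple subalgebra, which cannot lie in the nilpotent algebra $\he$. Hence
there is an $sl(2)$ triple whose members have degrees $ln,0,-ln$ for some $l\geq1$. The middle member has the eigenvalue $2j/(ln)$ on
$\g_j$, and this must be an integer. So all degrees in $\g$ are multiples of $n/2$. If $\g_{n/2}\neq0$, then $n/2\in S$. Therefore
$\fk_j=0$ for $0<j\leq n$. It follows that $\fk^+$ is stable under $x$ and $y$, and the supertrace of their bracket vanishes.
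\end{pf}

\begin{lemma}\label{lem-osc}
Let $\g=\g'\oplus\fe$ be a graded decomposition in which $\g'$ is a subalgebra and $[\g',\fe]\subset\fe$. Suppose that
$[u,v]=\omega(u,v)z$ for $u,v\in\fe$, where $\omega$ is nondegenerate and $z\in\g'\cap\he$ is central in $\g$, with $\lambda(z)=1$ and $\epsilon(z)=0$.
Mark the data of $\g'$ by one prime and those of $\fe\oplus\C z$ by two. Then, for $m\in S$ and $\nu$ on the line,
\begin{equation}
 K_m(\nu)=\prod_{j\in S}K'_j(\nu+\rho'')^{p''(m-j)}\,|\Pi''_j|^{p'(m-j)}, \label{osc}
\end{equation}
where the $\Pi''_j$ are nonzero constants. The same identity holds with $|\Pi_m|$, $|\Pi'_j|$ in place of $K_m$, $K'_j$, wherever these are defined.
On the line, $\Delta^i_m$ is a nonzero constant multiple of $(\Delta^i_m)'$.
\end{lemma}
\begin{pf}
Since $\lambda$ vanishes on $[\he,\he]$ and $\omega$ is nondegenerate, the space $\fe_0$ is odd. Thus $\he\subset\g'$ and $\nu(\fe)=0$.
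In bases adapted to the decomposition we get $\Delta^i_m=(\Delta^i_m)'(\Delta^i_m)''$, and the last factor is a nonzero constant on the line. Also
$\rho=\rho'+\rho''$, and $p$ is the convolution of $p'$ and $p''$. This proves the claims about $\Delta$ and $\Pi$.

Let ${\cal A}=U(\fe\oplus\C z)/(z-1)$. The supersymmetrised quadratic elements of $\cal A$ form the orthosymplectic algebra of $\omega$.
So there is a graded homomorphism $\psi$ from $\g'$ to these elements with $[\psi(x),v]=[x,v]$ for $v\in\fe$. The module
$\Phi={\cal A}/{\cal A}(\fe\cap\n^+)$ is a Verma module of $\fe\oplus\C z$. Its degree $0$ part $\Phi_0$ is the Clifford algebra of $\fe_0$.
For $h\in\he$, normal ordering shows that $\psi(h)$ acts on $\Phi_0$ as $-\rho''(h)$ plus the spin action of $\ad h|_{\fe_0}$.
The latter is nilpotent, because $\ad h|_{\fe_0}$ is a nilpotent element of $so(\fe_0)$.

Let $F'$ be the module $F_{\nu+\rho''}$ of $\g'_0$, and let $V'$ be its Verma module. Then $\g$ acts on $\Phi\otimes V'$ by
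\[
 v\mapsto v\otimes1\quad(v\in\fe),\qquad x\mapsto\psi(x)\otimes1+1\otimes x\quad(x\in\g').
\]
The degree $0$ part $F=\Phi_0\otimes F'$ has weight $\nu$ and is killed by $\n^+$. We may therefore compute $\D_m(F)$ in this module.

Order the bases so that the monomials are $Y''Y'$ and $X'X''$. For $c\in\Phi_0$ and $u\in F'$,
\[
 Y''Y'(c\otimes u)=\pm Y''c\otimes Y'u+(\mbox{terms whose second factor has smaller level}).
\]
So at level $m$ these vectors are related to the tensor product basis by a matrix of determinant $\pm1$. Likewise $X'X''$ acts as
$\pm X''\otimes X'$ plus terms $a\otimes X$, where $X\in U(\g'\cap\n^+)$ has smaller degree than $X'$. At level $m$, such a term kills all tensors
except those whose second factor has level $\deg X$. Hence, in the tensor product basis, the Gram matrix is block triangular. Up to signs of rows,
its diagonal blocks are the tensor products of the Gram matrices of $\Phi$ at level $m-j$ and of $V'$ at level $j$.
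Lemmas \ref{lem-basic}(a) and \ref{lem-top}(a) now give (\ref{osc}).
\end{pf}

\begin{lemma}\label{lem-simple}
Suppose that $\g\neq0$ is generated by $\n^+\oplus\n^-$ and has no nonzero graded Abelian ideal. Then $\g$ is $sl(2)$ or $osp(1|2)$,
$\h$ is its Cartan subalgebra, and $\D_m=\Pi_m$ for all $m$.
\end{lemma}
\begin{pf}
Let $\fb\neq0$ be a graded ideal. If $\epsilon(\fb)=0$, every homogeneous element of $\fb$ is ad-nilpotent. (For an odd element of degree $0$,
take its square.) By (F1), $\fb$ is then nilpotent, and its centre is a nonzero graded Abelian ideal of $\g$. This is excluded, so
some $h\in\fb\cap\he$ has $\epsilon(h)\neq0$. Then $\n^\pm=[h,\n^\pm]\subset\fb$, and $\fb=\g$.
The $\g_n$ are the generalised eigenspaces of $\ad h$. Hence every ideal is graded, $\g$ is simple, and $\he$ is a Cartan subalgebra of the even
part. Now (F4) applies.

For $sl(2)$ take $[x,y]=h$ and $[h,x]=2x$, and put $a=\lambda(h)$. On the highest weight vector, $x^ly^l$ acts by
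$\prod_{k=1}^lk(a+1-k)$. This is (\ref{Pi}).

For $osp(1|2)$ take odd $x,y$ with $[x,y]=h$ and $[h,x]=x$, and use $x^2,y^2$ as the even root vectors. Then $[x^2,y^2]=-h$ and $\rho(h)=\half$.
On the highest weight vector $v$ we have $xy^kv=b_ky^{k-1}v$, where $b_0=0$ and $b_k=a-k+1-b_{k-1}$. So $b_{2j+1}=a-j$ and $b_{2j}=-j$,
and $x^ly^l$ acts by $b_1\cdots b_l$. In (\ref{Pi}), the odd root with $k=2j+1$ contributes $a-j$. The odd root with $k=2j$ and the even root with $k=j$
together contribute $-j(a+\half-j)/(a+\half-j)=-j$.
\end{pf}

\subsection{Induction by contraction}

\begin{thm}\label{thm-one}
Suppose that none of the $K_m$, $m\in S$, vanishes identically on the line $\lambda+s\epsilon$, or that none of the $\Delta^i_n$, $n\in S$, does.
Then the following hold on the line, all indices being taken in $S$.

(a) No $\Delta^i_n$ vanishes identically.

(b) For each $m$ we have $K_m=|\Pi_m|$ for all but finitely many $s$.

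(c) If some $\Delta^1_n$ is not constant, then $\Delta^0_{2n}$ is proportional to it (when $2n\in S$), and all the other $\Delta^i_m$ are constant.
\end{thm}
\begin{pf}
We use induction on $\dim\g$. By Lemma \ref{lem-basic}(b) the choice of bases is immaterial. The hypothesis passes from $\g$ to $\g/\fk$ in Lemma \ref{lem-quot}, and
to $\g'$ in Lemma \ref{lem-osc}. In both cases the conclusions pass back to $\g$.

There is nothing to prove if $\g=\h$. Otherwise $\epsilon$ vanishes on all ad-nilpotent elements of $\he$, and in particular on graded Abelian ideals.
By Lemma \ref{lem-basic}(a), nothing changes if $\g$ is replaced by the subalgebra generated by $\n^+\oplus\n^-$. So we assume that this is all of $\g$.
For a graded ideal $\fa$ we write
\[
 \fa^\perp=\{x\in\g\ |\ \lambda([x,\fa])=0\}.
\]
This is a graded subalgebra, being the stabiliser of $\lambda|_\fa$.

\medskip\noindent
{\em Case 1: some graded Abelian ideal $\fa$ has $\fa\cap\ker\lambda\neq0$.} Choose a graded decomposition
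\[
 \g=E_{-1}\oplus E_0\oplus E_1,\qquad E_{-1}=\fa\cap\ker\lambda,\qquad E_{-1}\oplus E_0=\fa^\perp ,
\]
and bases adapted to it. If $\lambda(\fa)\neq0$, arrange that $E_0$ contains an element $z\in\fa\cap\he$ with $\lambda(z)=1$. We have
\[
 [E_{-1},E_{-1}]=0,\qquad[\fa^\perp,\fa]\subset E_{-1},\qquad[\g,\fa]\subset\fa\subset\fa^\perp .
\]
Therefore $[E_j,E_k]\subset\bigoplus_{l\leq j+k}E_l$. Let $\tau_t$ act on $E_j$ by $t^j$, and put
\[
 [x,y]_t=\tau_t^{-1}[\tau_tx,\tau_ty],\qquad\lambda_t=\lambda\circ\tau_t,\qquad\epsilon_t=\epsilon\circ\tau_t .
\]
All three are polynomial in $t$. At $t=0$ they define a graded Lie superalgebra $\tilde\g$ and a line of weights, and (T1) persists by continuity.

For $n>0$ let
\[
 w^i_n=\dim(E_1)_{n,i}+\dim(E_1)_{-n,i}-\dim\fa_{n,i}-\dim\fa_{-n,i}.
\]
The form $\lambda([\ ,\ ])$ embeds $(E_1)_{\pm n,i}$ in the dual of $\fa_{\mp n,i}$, so $w^i_n\leq0$. For $t\neq0$ the map $\tau_t$ is an isomorphism
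onto $\g$ which rescales the bases. By Lemma \ref{lem-basic}(b), the determinants for $[\ ,\ ]_t$ at $\lambda_t+s\epsilon_t$ are
\[
 t^{w^i_n}\,\Delta^i_n(\lambda+s\epsilon)\qquad\mbox{and}\qquad
 |t|^{\sum_{n,i}w^i_nN^i_n(m)}\,K_m(\lambda+s\epsilon).
\]
By Lemma \ref{lem-basic}(c) they converge, as $t\to0$, to the determinants of $\tilde\g$. If $w^i_n<0$ for some $n\in S$, this forces both
$\Delta^i_n$ and $K_n$ to vanish on the line, contrary to the hypothesis. Hence $w^i_n=0$ for all $n\in S$. So $\g$ and $\tilde\g$ have the same
$\Delta^i_m$ and $K_m$ for $m\in S$, as functions of $s$. They also have the same $\Pi_m$, since $\rho$ is the same multiple of $\epsilon$ for both.

It remains to treat $\tilde\g$. There $E_0$ is a subalgebra which preserves $\fe=E_{-1}\oplus E_1$, and $E_{\pm1}$ are Abelian. If $\lambda(\fa)=0$, then
$E_1=0$. If not, $z$ is central in $\tilde\g$ and $[x,a]_0=\lambda([x,a])z$ for $x\in E_1$, $a\in E_{-1}$. In both cases
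\[
 \fk=\{v\in\fe\ |\ [v,\fe]_0=0\}
\]
is a graded ideal of $\tilde\g$ on which $\lambda_0$ and $\epsilon_0$ vanish. For $n\in S$, the equalities $w^i_n=0$ say that $E_1$ and $E_{-1}$ are perfectly paired in degrees $\pm n$.
So $\fk_{\pm n}=0$, and Lemma \ref{lem-quot} lets us pass to $\tilde\g/\fk$. Either this quotient is $E_0$, or Lemma \ref{lem-osc} reduces it to $E_0$. Since
$\dim E_0<\dim\g$, the induction hypothesis applies.

\medskip\noindent
{\em Case 2: nonzero graded Abelian ideals exist, but all meet $\ker\lambda$ trivially.} Such an ideal has the form $\C z$, with $z\in\he$ and $\lambda(z)=1$.
The element $z$ commutes with $\n^\pm$ and $\h_{\bar1}$ for reasons of degree and parity, and with $\he$ by nilpotency. So it is central.

Suppose that $\g/\C z$ has no nonzero graded Abelian ideal. By Lemma \ref{lem-simple} and (F4), $\C z$ is a direct summand of $\g$ and $\epsilon\neq0$.
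But $\epsilon\neq0$ gives $\n^\pm\subset[\g,\g]$, so $\g$ is perfect, a contradiction.

Hence there is a graded ideal $\fb\supsetneq\C z$ with $[\fb,\fb]\subset\C z$. Its centre is a graded Abelian ideal of $\g$, and so equals $\C z$.
Thus $\lambda([\ ,\ ])$ is nondegenerate on $\fe=\fb\cap\ker\lambda\neq0$. It follows that $\g=\fb^\perp\oplus\fe$ and $[\fb^\perp,\fe]\subset\fe$.
Lemma \ref{lem-osc} reduces $\g$ to the smaller algebra $\fb^\perp$.

\medskip\noindent
{\em Case 3: there is no nonzero graded Abelian ideal.} Lemma \ref{lem-simple} gives (b). Here $\h$ is one dimensional and $\epsilon\neq0$, and the brackets listed in that proof give (a) and (c).
\end{pf}

\section{Kac determinant and irreducible modules}\label{Sec:KD}

\subsection{The determinant formula}

We return to an arbitrary $\g$ satisfying (T1)--(T3).

\begin{thm}\label{thm-main}
Let $\eta\geq0$.

(a) If $\g$ is a Lie algebra, then with $\Delta_\alpha=\Delta^0_\alpha$,
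\[
 \D_\eta(\lambda)=\prod_{\alpha>0}\prod_{k\geq1}
 \Bigl(k^{\dim\g_\alpha}\,\Delta_\alpha\bigl(\lambda+\rho-\tfrac k2\alpha\bigr)\Bigr)^{p(\eta-k\alpha)} .
\]

(b) If $\g$ is a Lie superalgebra and no $\Delta^i_\alpha$ with $\alpha\leq\eta$ is the zero polynomial, then
\[
 \D_\eta(\lambda)=\Pi_\eta(\lambda)^f,
\]
where $\Pi_\eta$ is the product (\ref{Pi}) and $f=2^{\dim\h_{\bar1}}$.

(c) If some $\Delta^i_\alpha$ is the zero polynomial, then for every $\lambda$ there is a $\gamma\leq\alpha$ with $\D_\gamma(\lambda)=0$.
In particular, every Verma module is reducible.
\end{thm}
\begin{pf}
Let $S_j(\eta)$ be the set of nonzero sums $\gamma$ of positive roots of $\fl_j$ with $\gamma\leq\eta$. It is closed in the sense of \S\ref{Sec:One}.

(b) For generic $\lambda$, Theorem \ref{thm-one} applies to $\fl_j$ and $S_j(\eta)$. By continuity, $K^{(j)}_\gamma=|\Pi^{(j)}_\gamma|$ on a dense open
subset of $\Lambda$ for all $\gamma\in S_j(\eta)$. No other $\gamma$ contributes to (\ref{fact}). We substitute into (\ref{fact}), using (\ref{shift}) and
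\[
 \sum_{\gamma\in S_j(\eta)}q_j(\eta-\gamma)\,p^{(j)}(\gamma-k\alpha)=p(\eta-k\alpha).
\]
The result is $K_\eta=c_\eta|\Pi_\eta|$ on a dense open set. Thus the rational function $\D_\eta/\Pi_\eta^f$ has constant modulus, and so is constant.
For generic $\lambda$ we have $t^{-r_\eta}\Pi_\eta(t\lambda)\to T_\eta(\lambda)\neq0$. By Lemma \ref{lem-top}(b) the constant is $1$.

(c) Let $\alpha$ be a root of $\fl_j$. For $S=S_j(\alpha)$, conclusion (a) of Theorem \ref{thm-one} fails on the line through $\lambda+\chi_j$.
Hence some $K^{(j)}_\gamma$ with $\gamma\leq\alpha$ vanishes on that line. By (\ref{fact}), $\D_\gamma(\lambda)=0$.

(a) By (b) we may assume that $\Delta_\alpha$ is the zero polynomial for some $\alpha\leq\eta$. Then $p(\eta-\alpha)>0$, so the product is zero. By (c) the
Gram matrix at some $\gamma\leq\eta$ has a nonzero null vector. Multiply it by a monomial of degree $\gamma-\eta$. Since $U(\n^-)$ has no zero divisors,
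we obtain a nonzero null vector at $\eta$. So $\D_\eta(\lambda)=0$ as well.
\end{pf}

Some proviso is needed in (b). Let $\g$ be the semidirect sum of $sl(2)$ and an odd Abelian doublet, and let $\eta$ be the even root, with coroot $h$.
Then $\D_\eta=\lambda(h)$, whereas (\ref{Pi}) reads $(\lambda(h)-\half)\cdot0/0$.

\subsection{Irreducible Verma modules and irreducible subquotients}

We put $\Delta^1_{\alpha/2}=1$ when $\alpha/2$ is not a root.

\begin{thm}\label{thm-irr}
Let $F$ be an irreducible $\h$-module of weight $\lambda$. Then $V(F)$ is reducible if and only if there are a positive root $\alpha$ and an integer
$k\geq1$ such that, for $\nu=\lambda+\rho-\frac k2\alpha$, one of the following holds:
\begin{itemize}
\item[(i)] $\Delta^0_\alpha(\nu)=0$ and $\Delta^1_{\alpha/2}(\nu)\neq0$;
\item[(ii)] $k$ is odd and $\Delta^1_\alpha(\nu)=0$.
\end{itemize}
For a Lie algebra the condition is simply $\Delta_\alpha(\lambda+\rho-\frac k2\alpha)=0$.
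\end{thm}
\begin{pf}
The module is reducible exactly when some $K_\eta(\lambda)$ vanishes. By Lemma \ref{lem-fact} it suffices to decide this in rank one. We use
Theorem \ref{thm-one}, with $S$ the set of all positive integers.

Suppose that some $\Delta^i_n$ vanishes identically on the line through $\lambda$. Then so does some $K_m$. Also (ii) holds if some $\Delta^1_n$ vanishes
identically, and otherwise (i) holds for large $k$.

Suppose that no $\Delta^i_n$ vanishes identically. If all the $\Delta^1_n$ are constant, then the $\Pi_m$ are polynomials in $s$. Their zeros are given by (i), and (ii) never holds.
If some $\Delta^1_n$ is not constant, then by Theorem \ref{thm-one}(c) its factors with even $k$ cancel those of $\Delta^0_{2n}$, up to nonzero constants.
The $\Pi_m$ are again polynomials in $s$. Their zeros are given by (ii), and (i) never holds. In both cases $K_m=|\Pi_m|$ on the whole line, by continuity.
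\end{pf}

The argument of Kac and Kazhdan \cite{KK} now determines the irreducible subquotients. For a Lie algebra we write $V^\lambda=V(F_\lambda)$, and $L^\lambda$ for its
irreducible quotient.

\begin{thm}\label{thm-link}
Let $\g$ be a Lie algebra graded by the roots of a Cartan subalgebra, and suppose that no $\Delta_\alpha$ is the zero polynomial. Then $L^\nu$ is a subquotient of
$V^\lambda$ if and only if there is a chain $\lambda=\lambda_0,\lambda_1,\ldots,\lambda_l=\nu$, with $l\geq0$, such that
\[
 \lambda_{j+1}=\lambda_j-k_j\alpha_j,\qquad\Delta_{\alpha_j}\bigl(\lambda_j+\rho-\tfrac{k_j}2\alpha_j\bigr)=0
\]
for some positive roots $\alpha_j$ and integers $k_j\geq1$.
\end{thm}
\begin{pf}
Choose $\zeta\in\Lambda$ with all $\Delta_\alpha(\zeta)\neq0$. The deformation $\lambda+t\zeta$ defines the Jantzen filtration
$J_1\supset J_2\supset\cdots$ of $V^\lambda$ \cite{Jan}. Here $J_1$ is the maximal submodule, and $\sum_{i\geq1}\dim(J_i)_{-\eta}$ is the order of
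$\D_\eta(\lambda+t\zeta)$ at $t=0$. By Theorem \ref{thm-main},
\[
 \sum_{i\geq1}\ch J_i=\sum_{\alpha>0,\;k\geq1}o_{\alpha,k}\,\ch V^{\lambda-k\alpha},
\]
where $o_{\alpha,k}\geq0$ is the order of $\Delta_\alpha(\lambda+\rho-\frac k2\alpha+t\zeta)$ at $t=0$. The characters of the $L^\nu$ are unitriangular.
So, for $\nu\neq\lambda$, the module $L^\nu$ occurs in $V^\lambda$ exactly when it occurs in some $V^{\lambda-k\alpha}$ with $o_{\alpha,k}>0$.
Induction on $\hgt(\lambda-\nu)$ completes the proof.
\end{pf}

\subsection{Conformal Galilei algebras and Poisson superalgebras}

The conformal Galilei algebra contains $sl(2)=\langle H,D,C\rangle$, with $[D,H]=2H$ and $[C,H]=D$, and $so(d)$. It also contains $so(d)$ vectors
$P_0,\ldots,P_{2\ell}$ with $[D,P_n]=2(\ell-n)P_n$. In a central extension, the components of $P_n$ and $P_{2\ell-n}$ are paired nondegenerately into a
central element $M$. The {\em mass} extension exists for odd $2\ell$ and every $d$, and the {\em exotic} extension for integer $\ell$ and $d=2$; see \cite{AKS}.

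Order the roots first by their value on $D$ and then by their $so(d)$ weight. Let $\lambda$ take the values $\delta$ on $D$ and $\mu$ on $M$, and let
$\lambda'$ be its $so(d)$ part. Adding up the positive eigenvalues of $\ad D$ gives $\rho(D)=1+\kappa$, where
\[
 \kappa=\frac d2\Bigl(\ell+\half\Bigr)^2\quad\mbox{(mass)},\qquad\kappa=\ell(\ell+1)\quad\mbox{(exotic)}.
\]
On the coroots of $so(d)$, $\rho$ agrees with the Weyl vector $\rho'$ of $so(d)$. For the root $\alpha$ of a component of $P_n$, $\Delta_\alpha$ is a nonzero
multiple of $\mu$. Let $\alpha_0$ be the root of $H$. Up to the normalisation of the root vectors, Theorem \ref{thm-main} gives
\[
 \D_\eta\ \propto\ \mu^{e(\eta)}\prod_{k\geq1}(\delta+\kappa+1-k)^{p(\eta-k\alpha_0)}
 \prod_\beta\prod_{k\geq1}\bigl(\langle\lambda'+\rho',\beta^\vee\rangle-k\bigr)^{p(\eta-k\beta)} .
\]
Here $\beta$ runs over the positive roots of $so(d)$, and $e(\eta)$ is the total number of factors of type $P$ in the monomials of degree $\eta$.
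For $d=2$ and $\mu\neq0$, it follows that the values of $\delta$ at which singular vectors were constructed in \cite{AKS} are the only reducible ones.

For $d=1$ we use the conventions of \cite{AIK}, in which $[P_n,P_{2\ell-n}]=I_nM$ with $I_n=(-1)^{n+\ell+\half}n!\,(2\ell-n)!$. At level $m$ we obtain
\[
 \D_m=C^\ell_m\,\mu^{e(m)}\prod_{k\geq1}\Bigl(2\delta-2(k-1)+\Bigl(\ell+\half\Bigr)^2\Bigr)^{p(m-2k)} .
\]
This is the formula of \cite{AIK}, and the constant left undetermined there is
\[
 C^\ell_m=\prod_{k\geq1}\Biggl[\Bigl(-\frac k2\Bigr)^{p(m-2k)}\ \prod_{j=0}^{\ell-\half}\bigl(k\,I_{\ell-\half-j}\bigr)^{p(m-(2j+1)k)}\Biggr].
\]
For instance, $\D_2=-\mu^2(2\delta+1)$ when $\ell=\half$, and $\D_3=-288\mu^5(2\delta+4)$ when $\ell=\frac32$. Both agree with direct evaluation of the
Gram matrices.

Finally, let $\g=po(0|2n+1)$. This is the Grassmann algebra on $\xi_i,\xi_i^*$, for $i\in I=\{1,\ldots,n\}$, and $\vartheta$. Its Poisson bracket is determined
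by $[\xi_i,\xi_i^*]=[\vartheta,\vartheta]=1$, the other pairs of generators commuting. The elements $h_A=\prod_{i\in A}\xi_i\xi_i^*$, $A\subset I$, span $\he$.
The roots are $\alpha=\sum_{i\in J}s_i\varepsilon_i$, with $\emptyset\neq J\subset I$ and $s_i=\pm1$, where $\varepsilon_i$ is the root of $\xi_i$. Let $u_\alpha$ be the product over $J$ of $\xi_i$
or $\xi_i^*$, according to the sign of $s_i$. Then $\g_\alpha$ has the basis $u_\alpha h_A$, $u_\alpha h_A\vartheta$ with $A\subset I\setminus J$. In particular $\rho=0$. We have
\[
 [u_\alpha h_A,u_{-\alpha}h_B]=\pm h_Ah_B\sum_{i\in J}s_ih_{J\setminus\{i\}},\qquad
 [u_\alpha h_A\vartheta,u_{-\alpha}h_B\vartheta]=\pm h_Ah_Bh_J .
\]
Both brackets vanish unless $A\cap B=\emptyset$. So both matrices become triangular when $B$ is replaced by its complement in $I\setminus J$. With parities read modulo $2$,
\[
 \Delta_\alpha^{|J|}(\lambda)=\pm\Bigl(\sum_{i\in J}s_i\,\lambda(h_{I\setminus\{i\}})\Bigr)^{2^{n-|J|}},\qquad
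 \Delta_\alpha^{|J|+1}(\lambda)=\pm\lambda(h_I)^{2^{n-|J|}} .
\]
Theorem \ref{thm-main}(b) now gives the determinant of $po(0|2n+1)$ as an explicit product of linear factors. For $n\geq3$ the roots vanish on $h_I$ and on the
$h_{I\setminus\{i\}}$, so that $\D_\eta=T_\eta^f$.

\section{Concluding remarks}

Theorem \ref{thm-main} expresses the Kac determinant of a finite dimensional Lie algebra or superalgebra through the brackets of opposite root spaces, and
Theorem \ref{thm-irr} lists the irreducible Verma modules. For the centrally extended conformal Galilei algebras, they extend the determinant and the reducibility condition of
\cite{AIK} to all $(d,\ell)$.

Finite dimensionality cannot be dropped. For the Virasoro algebra every $\Delta_n$ is linear, but the determinant at level two has the irreducible factor
$16h^2+2hc-10h+c$. We have not treated algebras which violate (T3), such as the periplectic superalgebras, since their Gram matrices are in general not square.

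\end{document}
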